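\documentclass[a4paper,12pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\distr}{\mathscr D'}
\newcommand{\Ht}{\widetilde H^s(\Omega)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Uniqueness in nonlocal optical tomography]{A short proof of uniqueness for a nonlocal diffuse optical tomography equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short, self-contained proof of Zimmermann's theorem that partial exterior DN data determine both coefficients of the equation $L_\gamma^su+qu=0$, provided $q$ is known in the measurement set. For an exterior value concentrated at scale $r$, the response of the domain contributes only $O(r^{2n})$ to the measured energy. The terms of order $r^{n-2s}$ and $r^n$ already determine $\gamma$ in all of $\R^n$. Thus $\gamma$ is found without a Liouville reduction and without comparing solutions. The proof uses no extension problem or Carleman estimate, and it applies to bounded measurable $\gamma$ and all $0<s<1$.
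\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of inverse problems with exterior data began with the \emph{fractional Calder\'on problem} of Ghosh, Salo and Uhlmann \cite{GSU20}. They recovered a bounded potential $q$ in $\Omega\subset\R^n$ from the Dirichlet to Neumann (DN) map of $(-\Delta)^s+q$, measured in open subsets of $\Omega_e=\R^n\setminus\overline\Omega$. Their main tool was the unique continuation principle (UCP) for the fractional Laplacian. R\"uland and Salo \cite{RS20} extended the result to singular potentials.

In the \emph{inverse fractional conductivity problem}, introduced by Covi \cite{Cov20}, the unknown is instead the leading coefficient $\gamma$ of
\[
 L_\gamma^su(x)=C_{n,s}\,\gamma^{1/2}(x)\,\mathrm{p.v.}\int_{\R^n}\gamma^{1/2}(y)\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy .
\]
Global uniqueness was proved in \cite{CRZ22,RZ24} under Sobolev regularity assumptions on $\gamma^{1/2}-1$. Uhlmann and Zimmermann \cite{UZ26} recently obtained it for bounded $\Omega$ and all uniformly elliptic $\gamma\in L^\infty(\R^n)$.

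\subsection{The optical tomography equation and main results}

Stationary diffuse optical tomography is modelled by $-\operatorname{div}(\gamma\nabla u)+qu=0$, with diffusion coefficient $\gamma$ and absorption coefficient $q$. Boundary data do not determine both coefficients in general \cite{AL98}, although they do for piecewise constant $\gamma$ and piecewise analytic $q$ \cite{Har09}. Zimmermann \cite{Zim23} studied the nonlocal counterpart
\begin{equation}\label{eq:problem}
\begin{split}
 L_\gamma^su+qu&=0\quad\text{in }\Omega,\\
 u&=f\quad\text{in }\Omega_e,
\end{split}
\end{equation}
whose DN map is denoted by $\Lambda_{\gamma,q}$.

\begin{question}
Can both $\gamma$ and $q$ be recovered if $\Lambda_{\gamma,q}$ is known only in a part of $\Omega_e$?
\end{question}

His answer is the following theorem. The notation is explained in Sections~\ref{sec:prelim} and~\ref{sec:forward}.

\begin{theorem}[{Global uniqueness, \cite[Theorem~1.1]{Zim23}}]\label{thm:Z}
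Let $0<s<\min(1,n/2)$ and let the domain $\Omega\subset\R^n$ be bounded in one direction. Let $W_1,W_2\subset\Omega_e$ be open with $W=W_1\cap W_2\ne\emptyset$. For $j=1,2$ suppose that
\begin{enumerate}[(i)]
\item $\gamma_j\in L^\infty(\R^n)$, $\gamma_j\ge\gamma_0>0$ and $\gamma_j^{1/2}-1\in H^{s,n/s}(\R^n)$,
\item $\gamma_j$ is a.e.\ continuous in $W$,
\item $q_j\in M_{\gamma_0/\delta_0,+}(H^s\to H^{-s})\cap L^p_{loc}(W)$ with $\frac n{2s}<p\le\infty$,
\item $q_1=q_2$ in $W$.
\end{enumerate}
If $\Lambda_{\gamma_1,q_1}f$ and $\Lambda_{\gamma_2,q_2}f$ agree in $W_2$ for every $f\in C_c^\infty(W_1)$, then $\gamma_1=\gamma_2$ in $\R^n$ and $q_1=q_2$ in $\Omega$.
\end{theorem}

Our proof uses (i)--(iii) only to solve the forward problem. We call $(\gamma,q)$ \emph{admissible} if $\gamma\in L^\infty(\R^n)$ has a positive lower bound, $q\in M(H^s\to H^{-s})$, and $L_\gamma^s+q\colon\Ht\to(\Ht)^*$ is an isomorphism. The pairs in Theorem~\ref{thm:Z} are admissible (Lemma~\ref{lem:wellposed}), so that theorem is a special case of the next one.

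\begin{theorem}[Global uniqueness for admissible pairs]\label{thm:main}
Let $n\ge1$ and $0<s<1$, and let $\Omega\subset\R^n$ and $W\subset\Omega_e$ be nonempty open sets. Let $(\gamma_1,q_1)$, $(\gamma_2,q_2)$ be admissible pairs with $q_1=q_2$ in $W$ and
\begin{equation}\label{eq:data}
 \langle\Lambda_{\gamma_1,q_1}f,g\rangle=\langle\Lambda_{\gamma_2,q_2}f,g\rangle\quad\text{for all }f,g\in C_c^\infty(W).
\end{equation}
Then $\gamma_1=\gamma_2$ a.e.\ in $\R^n$ and $q_1=q_2$ in $\distr(\Omega)$.
\end{theorem}

\begin{remark}
The condition $q_1=q_2$ in $W$ cannot be dropped \cite[Theorem~1.4]{Zim23}. In Section~\ref{sec:remarks} we show that, for potentials that are locally integrable in $W$, equality on a set of positive measure suffices.
\end{remark}

\subsection{Comparison with earlier proofs}

Write $a_j=\gamma_j^{1/2}$. The proof in \cite{Zim23} has four stages.
\begin{enumerate}[(a)]
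\item Concentrating exterior values and an interpolation estimate give $\gamma_1=\gamma_2$ in $W$.
\item The UCP in $H^s$ gives the relation $a_1u_f^{(1)}=a_2u_f^{(2)}$ between the solutions.
\item This relation, the fractional Liouville reduction of \cite{RZ24} and the UCP in $H^{s,n/s}$ of \cite{KRZ23} give $\gamma_1=\gamma_2$ in $\R^n$.
\item An abstract uniqueness theorem from \cite{RZ23} gives $q_1=q_2$ in $\Omega$.
\end{enumerate}
The closest later work is \cite{UZ26}, which treats $q=0$. It carries out (a) at Lebesgue points, keeps (b), and removes the Liouville reduction from (c). It concludes with a UCP for a class containing the bounded functions, proved through the Caffarelli--Silvestre extension and boundary unique continuation.

The new observation here is that (b) is unnecessary, and that (a) and (c) are two readings of one estimate. If $f_r$ is a bump function of width $r$, equality of the data gives
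\[
 B_{\gamma_1}(f_r,f_r)-B_{\gamma_2}(f_r,f_r)=O(r^{2n}),
\]
where $B_\gamma$ is the bilinear form of $L_\gamma^s$. No solution and no potential appears in this formula. Dividing by $r^{n-2s}$ shows that $a_1-a_2=0$ in $W$. Dividing by $r^n$ then shows that $(-\Delta)^s(a_1-a_2)=0$ in $W$.

The other ingredients are known, and we prove each in the form needed.
\begin{itemize}
\item Concentrating exterior values come from \cite{CRZ22,RZ24}. The use of Lebesgue points, and of a UCP for the merely bounded function $a_1-a_2$, is in \cite{UZ26}.
\item The $L^1$ bound behind Lemma~\ref{lem:remainder} occurs in the proof of \cite[Theorem~4.1]{Zim23}, where it serves only to isolate the leading term. Lin \cite{Lin26} also splits the DN map into a direct term and an interior correction, for translation invariant stable operators.
\item Lemma~\ref{lem:ucp} is proved by the classical inversion and moment argument of M.~Riesz \cite{Rie38}. See \cite[Section~4]{GSU20} and, for the version with derivatives of the kernel, \cite{IM20,AS25}. Another elementary approach is in \cite{BS26}.
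\item Section~\ref{sec:q} is a dual form of the Runge approximation argument of \cite{GSU20,RS20}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

All functions and distributions are real valued, and $0<s<1$. We set $k(z)=C_{n,s}|z|^{-n-2s}$, where $C_{n,s}>0$ is the constant in the singular integral formula for $(-\Delta)^s$.

\subsection{Sobolev spaces and multipliers}

The space $H^s(\R^n)$ carries the norm $\|u\|_{H^s}=\|(1-\Delta)^{s/2}u\|_{L^2}$ and the seminorm given by
\[
 [u]^2=\frac12\int_{\R^{2n}}(u(x)-u(y))^2k(x-y)\,dxdy=\|(-\Delta)^{s/2}u\|_{L^2}^2 .
\]
Since $(1+t)^s\le1+t^s$ for $t\ge0$, we have $\|u\|_{H^s}^2\le\|u\|_{L^2}^2+[u]^2$. We write $\Ht$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Its elements vanish a.e.\ outside $\Omega$. The Bessel potential space $H^{s,n/s}(\R^n)$ of Theorem~\ref{thm:Z} will not be used.

A distribution $q\in\distr(\R^n)$ belongs to $M(H^s\to H^{-s})$ if
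\[
 |\langle q,uv\rangle|\le C\|u\|_{H^s}\|v\|_{H^s}\quad\text{for all }u,v\in C_c^\infty(\R^n).
\]
The best constant is denoted by $\|q\|_s$. The form $\langle q,uv\rangle$ then extends to a bounded symmetric form $\langle qu,v\rangle$ on $H^s(\R^n)$. The class $M_{\delta,+}(H^s\to H^{-s})$ consists of the sums $q'+q''$ of two such multipliers with $\|q'\|_s<\delta$ and $q''\ge0$.

\subsection{Unique continuation}

Let $V$ be an open ball, and let $h\in L^2(\R^n)+L^\infty(\R^n)$ vanish a.e.\ in $V$. We define
\[
 Kh(x)=\int_{\R^n\setminus V}k(x-y)h(y)\,dy,\qquad x\in V,
\]
which is $-(-\Delta)^sh(x)$. For $x$ in a compact subset of $V$ and $y\notin V$, each derivative of $k(x-y)$ is bounded by a multiple of $(1+|y|)^{-n-2s}\in L^1\cap L^2$. Hence $Kh$ is smooth in $V$ and may be differentiated under the integral sign.

\begin{lemma}[UCP]\label{lem:ucp}
If $h\in L^2(\R^n)+L^\infty(\R^n)$ and $h=Kh=0$ a.e.\ in a ball $V$, then $h=0$ a.e.\ in $\R^n$.
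\end{lemma}

\begin{proof}
We may assume that $V$ is centred at $0$. Let $\lambda=n+2s$, and let $\mathcal A$ be the linear span of $|y|^{-\lambda}$ and all its derivatives on $\R^n\setminus\{0\}$. Differentiating $Kh$ at $0$ gives $\int hp\,dy=0$ for all $p\in\mathcal A$. We claim that
\[
 y^\alpha|y|^{-\lambda-2m}\in\mathcal A\quad\text{for all multi-indices $\alpha$ and integers }m\ge|\alpha| .
\]
Indeed, with $\mu=\lambda+2m>n$ we have
\begin{align*}
 \mu(\mu+2-n)|y|^{-\mu-2}&=\Delta|y|^{-\mu},\\
 \mu\,y_iy^\alpha|y|^{-\mu-2}&=(\partial_iy^\alpha)|y|^{-\mu}-\partial_i\big(y^\alpha|y|^{-\mu}\big).
\end{align*}
The first identity proves the claim for $\alpha=0$ by induction on $m$. The second then proves it in general by induction on $|\alpha|$. Taking $m=|\alpha|$, we obtain
\[
 \int_{\R^n\setminus V}\Big(\frac y{|y|^2}\Big)^\alpha h(y)|y|^{-\lambda}\,dy=0\quad\text{for all }\alpha .
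\]
So the image of the finite signed measure $h(y)|y|^{-\lambda}dy$ under the inversion $y\mapsto y/|y|^2$ has bounded support and vanishing moments. By the Weierstrass approximation theorem it is zero. The inversion is a homeomorphism of $\R^n\setminus\{0\}$, and therefore $h=0$.
\end{proof}

\section{Well-posedness and DN map}\label{sec:forward}

\subsection{Well-posedness}

With $a=\gamma^{1/2}$, the operators $L_\gamma^s$ and $L_\gamma^s+q$ are defined by the bounded symmetric forms
\begin{align*}
 B_\gamma(u,v)&=\frac12\int_{\R^{2n}}a(x)a(y)(u(x)-u(y))(v(x)-v(y))k(x-y)\,dxdy,\\
 B_{\gamma,q}(u,v)&=B_\gamma(u,v)+\langle qu,v\rangle
\end{align*}
on $H^s(\R^n)$. For an admissible pair, every $F\in(\Ht)^*$ equals $B_{\gamma,q}(v,\cdot)$ for exactly one $v\in\Ht$, and $\|v\|_{H^s}\le C\|F\|$. Thus for $f\in H^s(\R^n)$ problem \eqref{eq:problem} has the unique weak solution $u_f=f+v_f$, where $v_f\in\Ht$ is determined by
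\begin{equation}\label{eq:vf}
 B_{\gamma,q}(w,v_f)=-B_{\gamma,q}(w,f)\quad\text{for all }w\in\Ht .
\end{equation}
The DN map is given by
\begin{equation}\label{eq:DN}
 \langle\Lambda_{\gamma,q}f,g\rangle=B_{\gamma,q}(u_f,g)=B_{\gamma,q}(f,g)+B_{\gamma,q}(v_f,g).
\end{equation}

Suppose that $\Omega$ is bounded in one direction, that is, contained in a slab. If the slab has width $\ell$ and unit normal $e$, then for $u\in\Ht$
\[
 [u]^2\ge\int_\Omega u(x)^2\int_{\R^n\setminus\Omega}k(x-y)\,dydx\ge\|u\|_{L^2}^2\int_{\{z\cdot e>\ell\}}k(z)\,dz .
\]
So the best constant $C_{opt}$ in the inequality $\|u\|_{L^2}^2\le C_{opt}[u]^2$ on $\Ht$ is finite. The constant in Theorem~\ref{thm:Z} is $\delta_0=2\max(1,C_{opt})$. Here the seminorm is normalized so that $B_\gamma(u,u)\ge\gamma_0[u]^2$, as in the proof of \cite[Theorem~3.2]{Zim23}, whose coercivity argument we now repeat.

\begin{lemma}[Well-posedness]\label{lem:wellposed}
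Let $\Omega$ be bounded in one direction. If $\gamma\in L^\infty(\R^n)$, $\gamma\ge\gamma_0>0$ and $q\in M_{\gamma_0/\delta_0,+}(H^s\to H^{-s})$, then $(\gamma,q)$ is admissible.
\end{lemma}

\begin{proof}
Write $q=q'+q''$ with $\|q'\|_s<\gamma_0/\delta_0$ and $q''\ge0$. For $u\in\Ht$ we have $\|u\|_{H^s}^2\le\delta_0[u]^2$, and $\langle q''u,u\rangle\ge0$ by density. Hence $B_{\gamma,q}(u,u)\ge(\gamma_0/\delta_0-\|q'\|_s)\|u\|_{H^s}^2$, and the Lax--Milgram theorem applies.
\end{proof}

\subsection{The interior contribution to the DN map}

From now on $\Omega$ is any open set.

\begin{lemma}[Interior contribution]\label{lem:remainder}
Let $(\gamma,q)$ be admissible and let $V\Subset\Omega_e$ be a ball. For all $w\in\Ht$ and $f,g\in C_c^\infty(V)$ we have
\begin{gather}
 B_{\gamma,q}(w,g)=B_\gamma(w,g)=-\int_Vag\,K(aw)\,dx,\label{eq:cross}\\
 |\langle\Lambda_{\gamma,q}f,g\rangle-B_{\gamma,q}(f,g)|\le C\|f\|_{L^1}\|g\|_{L^1},\label{eq:remainder}
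\end{gather}
with $C$ independent of $f$ and $g$.
\end{lemma}

\begin{proof}
We have $\langle qw,g\rangle=0$ for $w\in C_c^\infty(\Omega)$, hence for all $w\in\Ht$. Since $wg=0$,
\[
 (w(x)-w(y))(g(x)-g(y))=-g(x)w(y)-g(y)w(x),
\]
and \eqref{eq:cross} follows by symmetry. Next, $d=\dist(V,\Omega)>0$ and $k$ is square integrable on $\{|z|\ge d\}$. By the Cauchy--Schwarz inequality $|K(aw)|\le C\|w\|_{L^2}$ in $V$, so
\[
 |B_{\gamma,q}(w,g)|\le C\|w\|_{H^s}\|g\|_{L^1}.
\]
Applied to the right hand side of \eqref{eq:vf}, this gives $\|v_f\|_{H^s}\le C\|f\|_{L^1}$. Applied to the last term of \eqref{eq:DN}, it then gives \eqref{eq:remainder}.
\end{proof}

\section{Inverse problem}

In Section~\ref{sec:uniqueness} we prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:Z}. We determine $\gamma$ first in a ball of the measurement set and then everywhere, and finally we determine $q$. Section~\ref{sec:remarks} is not needed for either theorem.

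\subsection{Uniqueness}\label{sec:uniqueness}

Assume the hypotheses of Theorem~\ref{thm:main} and write $a_j=\gamma_j^{1/2}$. Fix a ball $V\Subset W$ and a function $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_{L^2}=1$. Almost every $x_0\in V$ is a Lebesgue point of both $a_1$ and $a_2$, which means that
\begin{equation}\label{eq:lebesgue}
 a_j(x_0+r\,\cdot)\to a_j(x_0)\quad\text{in }L^1_{loc}(\R^n)\text{ as }r\to0 .
\end{equation}
For such a point let $f_r(x)=\phi((x-x_0)/r)$. For small $r>0$ we have $f_r\in C_c^\infty(V)$ and $\langle q_1-q_2,f_r^2\rangle=0$. Since $\|f_r\|_{L^1}=r^n\|\phi\|_{L^1}$, \eqref{eq:data} and \eqref{eq:remainder} give
\begin{equation}\label{eq:key}
 D(r)\coloneqq B_{\gamma_1}(f_r,f_r)-B_{\gamma_2}(f_r,f_r)=O(r^{2n}).
\end{equation}

\subsubsection{Exterior determination}\label{sec:ext}

By a change of variables, $r^{2s-n}B_{\gamma_j}(f_r,f_r)$ equals
\[
 \frac12\int_{\R^{2n}}a_j(x_0+rx)\,a_j(x_0+ry)\,(\phi(x)-\phi(y))^2k(x-y)\,dxdy .
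\]
Along some sequence $r\to0$, the convergence \eqref{eq:lebesgue} holds a.e.\ in $\R^n$ for $j=1,2$. Along this sequence the expression above tends to $\gamma_j(x_0)[\phi]^2$, by dominated convergence. As $r^{2s-n}D(r)\to0$ and $[\phi]>0$, we get $\gamma_1(x_0)=\gamma_2(x_0)$. Thus $a_1=a_2$ a.e.\ in $V$.

\subsubsection{Uniqueness of the diffusion coefficient}\label{sec:gamma}

The integrand of
\[
 D(r)=\frac12\int_{\R^{2n}}\big(a_1(x)a_1(y)-a_2(x)a_2(y)\big)(f_r(x)-f_r(y))^2k(x-y)\,dxdy
\]
now vanishes a.e.\ unless exactly one of $x,y$ lies in $V$. By symmetry,
\[
 D(r)=\int_Vf_r^2\,a_1\,K(a_1-a_2)\,dx .
\]
From \eqref{eq:lebesgue} and the continuity of $K(a_1-a_2)$ we obtain
\begin{equation}\label{eq:second}
 \lim_{r\to0}r^{-n}D(r)=a_1(x_0)\,K(a_1-a_2)(x_0).
\end{equation}
By \eqref{eq:key} this limit is zero. So both $a_1-a_2$ and $K(a_1-a_2)$ vanish a.e.\ in $V$, and Lemma~\ref{lem:ucp} gives $\gamma_1=\gamma_2$ a.e.\ in $\R^n$.

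\subsubsection{Uniqueness of the potential}\label{sec:q}

Write $\gamma=\gamma_1=\gamma_2$. By \eqref{eq:cross} and Lemma~\ref{lem:ucp} with $h=\gamma^{1/2}w$, every $w\in\Ht$ satisfies
\begin{equation}\label{eq:inj}
 B_\gamma(w,g)=0\ \text{ for all }g\in C_c^\infty(V)\quad\Longrightarrow\quad w=0 .
\end{equation}
For $f\in C_c^\infty(V)$ let $v_f^{(j)}$ solve \eqref{eq:vf} with $q=q_j$. Since $q_1=q_2$ in $V$, formulas \eqref{eq:data}, \eqref{eq:DN} and \eqref{eq:cross} give $B_\gamma(v_f^{(1)}-v_f^{(2)},g)=0$ for all $g\in C_c^\infty(V)$. Hence $v_f^{(1)}=v_f^{(2)}\eqqcolon v_f$.

Let $\varphi\in C_c^\infty(\Omega)$. By admissibility there is $w\in\Ht$ with
\begin{equation}\label{eq:w}
 B_{\gamma,q_2}(w,\psi)=B_{\gamma,q_1}(\varphi,\psi)\quad\text{for all }\psi\in\Ht .
\end{equation}
For $\psi=v_f$ this reads $B_\gamma(w,f)=B_\gamma(\varphi,f)$, by \eqref{eq:vf} and \eqref{eq:cross}. As $f\in C_c^\infty(V)$ is arbitrary, \eqref{eq:inj} yields $w=\varphi$. Now take $\psi\in C_c^\infty(\Omega)$ equal to $1$ on $\supp\varphi$. Then \eqref{eq:w} becomes $\langle q_2,\varphi\rangle=\langle q_1,\varphi\rangle$. Thus $q_1=q_2$ in $\Omega$, and Theorem~\ref{thm:main} is proved. \qed

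\subsection{Remarks on the assumption on the potentials}\label{sec:remarks}

The introduction of \cite{Zim23} leaves open what happens when $W\cap\{q_1=q_2\}$ has empty interior. The same computation settles the case in which this set has positive measure.

\begin{proposition}
Theorem~\ref{thm:main} remains true if, instead of $q_1=q_2$ in $W$, we assume that $(q_1-q_2)|_W$ belongs to $L^1_{loc}(W)$ and vanishes on a set $E\subset W$ of positive measure.
\end{proposition}

\begin{proof}
Choose the ball $V\Subset W$ with $|V\cap E|>0$, and let $x_0\in V$ be a Lebesgue point of $a_1$, $a_2$ and $q_2-q_1$. In place of \eqref{eq:key} we get
\[
 D(r)=\int_V(q_2-q_1)f_r^2\,dx+O(r^{2n})=r^n(q_2-q_1)(x_0)+o(r^n).
\]
Still $r^{2s-n}D(r)\to0$, so Section~\ref{sec:ext} is unchanged, and \eqref{eq:second} gives
\[
 a_1K(a_1-a_2)=q_2-q_1\quad\text{a.e.\ in }V .
\]
The function $K(a_1-a_2)$ is real analytic in $V$. Indeed, let $x\in V$, $y\notin V$ and $z\in\mathbb C^n$ with $|z-x|<\frac14\dist(x,\partial V)$. Then $\operatorname{Re}\sum_i(z_i-y_i)^2\ge\frac12|x-y|^2$, so the defining integral extends holomorphically to such $z$. A real analytic function on a ball that vanishes on a set of positive measure is identically zero. Hence $q_1=q_2$ in $V$, and Theorem~\ref{thm:main} applies with $V$ in place of $W$.
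\end{proof}

\begin{thebibliography}{GSU20}

\bibitem[AL98]{AL98} S.~R. Arridge and W.~R.~B. Lionheart. Nonuniqueness in diffusion-based optical tomography. \emph{Opt. Lett.} 23 (1998), 882--884.

\bibitem[AS25]{AS25} D.~Agrawal and N.~Singhal. $d$-plane transform: unique and non-unique continuation. arXiv:2502.07249.

\bibitem[BS26]{BS26} D.~Berger and R.~L. Schilling. On the unique continuation principle for a class of translation invariant nonlocal operators. arXiv:2604.02357.

\bibitem[Cov20]{Cov20} G.~Covi. Inverse problems for a fractional conductivity equation. \emph{Nonlinear Anal.} 193 (2020). arXiv:1810.06319.

\bibitem[CRZ22]{CRZ22} G.~Covi, J.~Railo and P.~Zimmermann. The global inverse fractional conductivity problem. arXiv:2204.04325.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE} 13 (2020), 455--475.

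\bibitem[Har09]{Har09} B.~Harrach. On uniqueness in diffuse optical tomography. \emph{Inverse Problems} 25 (2009), 055010.

\bibitem[IM20]{IM20} J.~Ilmavirta and K.~M\"onkk\"onen. Unique continuation of the normal operator of the X-ray transform and applications in geophysics. \emph{Inverse Problems} 36 (2020). arXiv:1909.05585.

\bibitem[KRZ23]{KRZ23} M.~Kar, J.~Railo and P.~Zimmermann. The fractional $p$-biharmonic systems: optimal Poincar\'e constants, unique continuation and inverse problems. \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem[Lin26]{Lin26} Y.-H. Lin. Recovering stable kernels from exterior measurements. arXiv:2606.06427.

\bibitem[Rie38]{Rie38} M.~Riesz. Int\'egrales de Riemann--Liouville et potentiels. \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem[RS20]{RS20} A.~R\"uland and M.~Salo. The fractional Calder\'on problem: low regularity and stability. \emph{Nonlinear Anal.} 193 (2020), 111529.

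\bibitem[RZ23]{RZ23} J.~Railo and P.~Zimmermann. Fractional Calder\'on problems and Poincar\'e inequalities on unbounded domains. \emph{J. Spectr. Theory} 13 (2023), 63--131.

\bibitem[RZ24]{RZ24} J.~Railo and P.~Zimmermann. Low regularity theory for the inverse fractional conductivity problem. \emph{Nonlinear Anal.} 239 (2024). arXiv:2208.11465.

\bibitem[UZ26]{UZ26} G.~Uhlmann and P.~Zimmermann. Fractional Calder\'on problem with $L^\infty$-conductivities. arXiv:2610.17524.

\bibitem[Zim23]{Zim23} P.~Zimmermann. Inverse problem for a nonlocal diffuse optical tomography equation. \emph{Inverse Problems} 39 (2023).

\end{thebibliography}

\end{document}
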